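\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[noend]{algorithm2e}
\DontPrintSemicolon
\RestyleAlgo{ruled}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\one}{\mathbf{1}}

\title{Determining Who Won an Election Almost as Quickly as Possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the vote-counting problem of Hellerstein, Liu, and Schewior (ITCS 2024). There are $n$ independent votes for $d$ candidates, each vote with a known distribution and a known inspection cost. Votes are inspected one at a time until the result of the election is certain, and the expected total cost is to be minimized. The best previous approximation factors were $4$ for absolute majority and $8$ for relative majority. We give a deterministic polynomial-time $(1+\varepsilon)$-approximation algorithm for both versions and every fixed $\varepsilon>0$. Costs are arbitrary, and $d$ is part of the input. The algorithm repeatedly solves a version of the problem with truncated cost, in which it discards hopeless candidates and inspects votes that an optimal strategy can hardly avoid, until a linear or dynamic program applies. We also show, for both versions, that a fixed order of inspection comes within a constant factor of the optimal adaptive strategy. This answers an open question of Hellerstein et al.
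\end{abstract}

\section{Introduction}

An election among $d$ candidates has been held, and $n$ sealed votes are waiting to be counted. Vote $i$ is for candidate $j$ with known probability $p_{i,j}\in(0,1)$, the votes are independent, and inspecting vote $i$ costs $c_i\geq 0$. Under \emph{absolute majority}, the winner needs more than half of the votes. Under \emph{relative majority}, the winner needs more votes than each opponent. We have to inspect votes until we can name the winner or be sure that there is none. Each choice may depend on the votes seen so far. How close to the minimum expected cost can we get in polynomial time?

This problem of stochastic function evaluation (see~\cite{Unl04} for a survey) is due to Hellerstein, Liu, and Schewior~\cite{HLS24}. With two candidates it can be solved exactly, using the strategy of Salloum and Breuer~\cite{SB84} and Ben-Dov~\cite{BD81} for $k$-of-$n$ functions, or a variant of it when ties are possible~\cite{AJO11,GGHK22}. For general $d$, Hellerstein et al.\ gave a $4$-approximation algorithm for absolute majority and an $8$-approximation algorithm for relative majority. To our knowledge, these factors have not been improved since, and no approximation scheme was known even for $d=3$.

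We replace both factors by $1+\varepsilon$, for any fixed $\varepsilon>0$. That is, both versions have a polynomial-time approximation scheme (PTAS).\footnote{As in~\cite{HLS24}, the algorithm selects votes as the count proceeds and does not output a decision tree. Our time bound holds for the entire count, whatever the values of the votes are.} The scheme is deterministic, and its running time is $(nd)^{2^{O(1/\varepsilon)}}$ times a polynomial in the input size.

Hellerstein et al.\ also studied limited adaptivity. For absolute majority, they achieved factor $6$ with three rounds and factor $10$ with two rounds. They asked whether a constant factor is possible with a non-adaptive strategy, i.e., a single fixed order, and whether such an order can be found efficiently. We answer both questions positively, for both versions. The constant we obtain is large.

\subsection{Our Contribution}

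The algorithms of~\cite{HLS24} inspect the cheapest votes until at most two candidates can win, and then treat these two separately. Each part is charged to the full optimal cost, which is too expensive for a PTAS. We would instead like to inspect only votes that an optimal strategy inspects too, or votes that replace such votes at the same price.

A natural attempt is to replace each vote by its expectation and solve a linear program. One obstacle is that very unlikely events can dominate the expected cost. We remove it by first studying the \emph{truncated} cost $\min\{\text{cost},L\}$ and allowing an additive error of $\delta L$. We prove that this suffices for a PTAS: One plans for the bound $L$, follows the plan until a small fraction of $L$ is spent, and then plans again for a larger bound. This reduction uses nothing specific to elections.

The other obstacle is that, in a close race, random fluctuations decide what has to be certified. Here we use a dichotomy. Suppose $L=1$ and every uninspected vote has variance at most $r^5$ per unit of cost. Then any affordable strategy is likely to see tallies within $r^3$ of their expectations. For a candidate $k$, consider the votes that yield at least $r^4$ expected votes against $k$ per unit of cost. If they rule out $k$ with margin $r^4$ in expectation, we discard $k$. Expectations are then good enough for $k$, because an error of $O(r^3)$ votes can be repaired later at cost $O(1/r)$. Otherwise, an affordable strategy that rules out $k$ has to collect nearly all of their yield. In that case we can inspect the votes of largest variance per cost while wasting only $O(1/r)$, and continue with $r/2$. The losses form a geometric series.

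This process can end in three ways. If only one outcome is left, we round a linear program. If three or more candidates are left when $r$ becomes constant, only constantly many further votes are affordable. Here we rely on the observation of~\cite{HLS24} that every vote counts against at least one of any two candidates. Otherwise, many votes may still be affordable, but only constantly many of them are expected to be surprising. We then group the votes into constantly many types and use dynamic programming.

For the non-adaptive result, the difficulty is that a fixed order cannot afford a separate list of votes for each candidate. We show that, after a batch of cheap votes, the only candidate who may still be hard to rule out is the expected favorite of that batch. This candidate can be computed in advance. Under absolute majority there is also the risk of an unexpected winner, and we charge this event to one in which every strategy pays a lot.

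\subsection{Further Related Work}

The closest approximation schemes concern non-adaptive strategies and unit costs. Nielsen, Rohwedder, and Schewior~\cite{NRS25} gave one for symmetric Boolean functions. Brody et al.~\cite{BDHL26} gave one for deciding whether $d$-valued votes are unanimous. Our reduction to truncated cost averages over geometrically spaced thresholds, as does the shifting argument in~\cite{NRS25}. Wang, Gupta, and Williams~\cite{WGW21} used a related reduction, from expectations to threshold problems, to obtain bicriteria guarantees for adaptive probing.

Poisson approximation was used in approximation schemes for adaptive problems by Li and Yuan~\cite{LY13}; see also~\cite{FLX18}. We use it to analyze our dynamic program. Our rounding step is the argument of Beck and Fiala~\cite{BF81}.

Non-adaptive constant-factor algorithms are known for score classification with Boolean variables~\cite{GGN22,PS22}. Our non-adaptive algorithm follows the framework of Ghuge, Gupta, and Nagarajan~\cite{GGN22}, which combines doubling budgets with greedy knapsack solutions. As noted in~\cite{HLS24}, applying it directly loses a factor at least linear in $d$. What is new is that constantly many knapsack solutions per budget suffice.

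\subsection{Overview}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:trunc} treats the truncated cost, and Section~\ref{sec:expected} derives the PTAS. Section~\ref{sec:conclusion} lists open problems. The appendices contain the dynamic program and the non-adaptive algorithm.

\section{Preliminaries}\label{sec:prelim}

Let $d\geq2$ and $K=\lfloor n/2\rfloor+1$. Vote $i\in[n]$ is a random variable $X_i\in[d]$ with distribution $p_i=(p_{i,1},\dots,p_{i,d})$. All input numbers are rational. We write $f(X)$ for the winner, with $f(X)=0$ if there is none. For $S\subseteq[n]$, let $c(S)=\sum_{i\in S}c_i$ and $u(S)=n-|S|$. Let $N_j(S)$ be the number of votes in $S$ for $j$, and call $N(S)=(N_1(S),\dots,N_d(S))$ the \emph{tally} of $S$. The set $S$ is a \emph{certificate} if the values of its votes determine $f(X)$. We may assume that some cost is positive, and we denote the smallest positive cost by $c_{\min}$.

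A \emph{state} $b$ consists of the inspected votes and their values. A strategy from $b$ inspects further votes until it has a certificate, and its cost is the cost of these further votes. Let $\OPT(b)$ be the minimum of $E[\text{cost}]$ over all strategies from $b$, and let $\OPT_L(b)$ be the minimum of $E[\min\{\text{cost},L\}]$. For the empty state we just write $\OPT$. To \emph{cut off} a strategy at $\ell$ means to stop it before the first inspection that would bring its cost above $\ell$. When we run one strategy after another, it is given the known values for free. Our algorithms stop as soon as they have a certificate; in the analysis we sometimes let them continue, which can only increase the cost.

The set of \emph{outcomes} is $\Omega=\{0\}\cup[d]$ for absolute majority and $\Omega=[d]$ for relative majority. The word \emph{candidate} always refers to an element of $[d]$. For $J\subseteq\Omega$, a candidate $k$, and $z\in\mathbb{R}^d$, define the \emph{deficit}
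\[
D_k^J(z)=z_k+\Big(n-\sum_{j\in[d]}z_j\Big)+1-\theta,
\qquad
\theta=\begin{cases}K&\text{for absolute majority,}\\ \max_{j\in J\setminus\{k\}}z_j&\text{for relative majority.}\end{cases}
\]
(The maximum will never be over an empty set.) Deficits are uncapped versions of the distances used in~\cite{HLS24}. They do not increase when $J$ is enlarged. We say that $S$ \emph{rules out} $k$ if $D_k^\Omega(N(S))\leq0$, i.e., if $k$ stays below $\theta$ even with all uninspected votes. Let $q_{i,k}=1-p_{i,k}$. For absolute majority, when $J$ contains exactly one candidate $\alpha$, we also define
\[
D_0^J(z)=K-z_\alpha\qquad\text{and}\qquad q_{i,0}=p_{i,\alpha}.
\]
We write $q_k(S)=\sum_{i\in S}q_{i,k}$. Finally, let $w=f(X)$ for absolute majority, and let $w$ be a candidate with the most votes in $X$ for relative majority. We use three facts.

\begin{itemize}
\item Fact 1: Adding a probability vector $y$ to $z$ decreases the deficit of a candidate $k$ by at least $1-y_k$ and at most $2(1-y_k)$. In particular, adding $p_i$ decreases $D_k^J$ by an amount in $[q_{i,k},2q_{i,k}]$. The latter also holds for $k=0$.
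\item Fact 2: For absolute majority, $S$ is a certificate iff it rules out all candidates or contains $K$ votes for one candidate (and then it rules out the others). For relative majority, $S$ is a certificate iff it rules out all candidates but one or $S=[n]$.
\item Fact 3: Let $S$ be a certificate and $w\in J$. For $k\neq w$, we have $D_k^J(N(S))\leq1$, and even $D_k^J(N(S))\leq0$ if $S\neq[n]$. Moreover, $D_w^J(z)\geq1$ if $z$ is $N(S)$ plus $u(S)$ probability vectors.
\end{itemize}

Fact 1 is immediate. Fact 2 follows by considering the completions that give all uninspected votes to one candidate. For Fact 3 under relative majority, note that $N_w(S)\geq N_k(S)+u(S)$ for $k\neq w$, strictly so if $S\neq[n]$. Under absolute majority, $N_k(S)+u(S)<K$ for all candidates $k\neq w$, and $N_w(S)\geq K$ if $w\neq0$.

\section{Truncated Cost}\label{sec:trunc}

In this section, we are given a bound $L>0$, an accuracy $\delta\in(0,1]$, and a state $b$ in which all uninspected votes have positive cost. We scale the costs so that $L=1$. We set the costs of the votes inspected in $b$ to $0$ and count these votes as inspected by every strategy. All probabilities are conditional on $b$. Let $\rho$ be the smallest power of two with $\rho\geq1200/\delta$.

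The algorithm has three phases. Phase 1 discards outcomes and reduces variance. Phase 2 finds a set that is almost a certificate. Phase 3 repairs this set. Algorithm~\ref{alg:trunc} gives the pseudocode, using the notation introduced next.

\begin{algorithm}[t]
\caption{An additive approximation for the truncated cost}\label{alg:trunc}
$J\gets\Omega$\;
$r\gets$ the smallest power of two with $r\geq\rho^4$ and $r^5c_i\geq1$ for all uninspected $i$\;
\While{\textup{true}}{
  $S_r\gets$ the set of inspected votes; $J_r\gets J$\;
  \While{\textup{$|J|\geq2$ and some eligible $k\in J$ is hopeless}}{
    $r_k\gets r$; $J^k\gets J$; $J\gets J\setminus\{k\}$\;
  }
  \lIf{\textup{$|J|=1$ or $r=\rho_{h(J)}$}}{leave the loop (end of Phase 1)}
  inspect $T_r=\{i\notin S_r: v_i(J)>(r/2)^5c_i\}$\;
  $r\gets r/2$\;
}
$S\gets S_r$\;
\lIf{$c(S)<1$}{run Phase 2 and then Phase 3}
inspect the remaining votes in any order until $f$ is determined\;
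\end{algorithm}

\subsection{Phase 1}

We maintain a set $J$ of outcomes and a \emph{scale} $r$. Let $h(J)$ be the number of candidates in $J$. If $h(J)\geq3$, let $v_i(J)=1$. If $h(J)\leq2$, we partition $[d]$ into at most three \emph{classes}: one for each candidate in $J$, and one for all other candidates. Then $v_i(J)$ is the probability that $X_i$ is not in its most likely class. Note that $v_i(J)$ does not increase as $J$ shrinks.

Let $S_r$ be the set of inspected votes and $J_r$ the value of $J$ when scale $r$ begins. For $B\subseteq[n]$ and an outcome $k$, define
\[
z^r(B)=N(S_r)+\sum_{i\in B\setminus S_r}p_i
\qquad\text{and}\qquad
E_k^r=\{i\notin S_r: q_{i,k}\geq r^4c_i\}.
\]
Every candidate in $J$ is \emph{eligible} for removal, and the outcome $0$ is eligible when $J=\{0,\alpha\}$ for a candidate $\alpha$. An eligible $k$ is \emph{hopeless} if
\[
D_k^J(z^r(E_k^r))\leq-r^4.
\]
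When $k$ is removed, we record the current scale as $r_k$ and the current set as $J^k$. The scale at which we stop depends on $h(J)$. It is $\rho_0=\rho_1=\rho$, $\rho_2=\rho^2$, and $\rho_h=\rho^4$ for $h\geq3$.

Throughout Phase 1, $r$ is a power of two with $r\geq\rho_{h(J)}\geq\rho$. Hence the sum of $1/r$ over all possible scales is at most $2/\rho$. The choice of the first scale and of the sets $T_r$ ensures that
\begin{equation}\label{eq:inv}
v_i(J_r)\leq r^5c_i\qquad\text{for all }i\notin S_r.
\end{equation}

Call a set $B$ \emph{accurate} if $|N_j(S_r\cup B)-z_j^r(B)|\leq r^3$ for every scale $r$ that is reached and every candidate $j\in J_r$. The vectors $N(S_r\cup B)$ and $z^r(B)$ have the same coordinate sum. So an accurate set satisfies
\begin{equation}\label{eq:acc}
\big|D_k^J(N(S_r\cup B)+y)-D_k^J(z^r(B)+y)\big|\leq2r^3
\qquad\text{for all }J\subseteq J_r,\ k\in J_r,\ y\in\mathbb{R}^d.
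\end{equation}

\begin{lemma}\label{lem:acc}
Let $B$ be the set inspected by an adaptive procedure that starts from $b$ and never spends more than $2$. Then $B$ is accurate with probability at least $1-8/\rho$.
\end{lemma}

\begin{proof}
Condition on Phase 1 reaching scale $r$ and on the state at that moment. The votes outside $S_r$ are still independent with their original distributions, and the procedure inspects them adaptively. For $i\notin S_r$, we have
\[
\sum_{j\in J_r\cap[d]}p_{i,j}(1-p_{i,j})\leq2v_i(J_r)\leq2r^5c_i.
\]
Indeed, the sum is always at most $1$, and if $h(J_r)\leq2$, each of its terms is at most $v_i(J_r)$. Now $N_j(S_r\cup B)-z_j^r(B)$ is a sum of martingale differences $\one[X_i=j]-p_{i,j}$, one for each vote in $B\setminus S_r$. Therefore
\[
E\Big[\sum_{j\in J_r\cap[d]}\big(N_j(S_r\cup B)-z_j^r(B)\big)^2\Big]\leq4r^5.
\]
By Markov's inequality, the condition at scale $r$ fails with probability at most $4/r$. We sum over the scales.
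\end{proof}

Fix a strategy attaining $\OPT_1(b)$, and let $A$ be the set it inspects when cut off at $1$. Its truncated cost is $c(A)$ if $A$ is a certificate, and $1$ otherwise. Let $\mathcal G$ be the event that $A$ is an accurate certificate. By Lemma~\ref{lem:acc},
\begin{equation}\label{eq:good}
E[c(A)\one_{\mathcal G}]+P[\text{not }\mathcal G]\leq\OPT_1(b)+8/\rho.
\end{equation}

\begin{lemma}\label{lem:phase1}
On the event $\mathcal G$, the following hold.
\begin{itemize}
\item[(a)] The outcome $w$ is never removed.
\item[(b)] If $|J|\geq2$ after the removals at scale $r$, then $q_k(E_k^r\setminus A)\leq4r^4$ for all eligible $k\in J\setminus\{w\}$.
\item[(c)] The set $S$ inspected by the end of Phase 1 satisfies $c(S\setminus A)\leq1024/\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), suppose $w$ is eligible at scale $r$. We use Fact 1, then~\eqref{eq:acc} with $y=\sum_{i\notin S_r\cup A}p_i$, and then Fact 3 for the certificate $S_r\cup A$. This gives
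\[
D_w^J(z^r(E_w^r))\geq D_w^J(z^r([n]))\geq D_w^J(N(S_r\cup A)+y)-2r^3\geq1-2r^3>-r^4,
\]
so $w$ is not hopeless.

For (b), votes outside $S_r\cup E_k^r$ have $q_{i,k}<r^4c_i$. Since $c(A)\leq1$, we get $q_k(A\setminus(S_r\cup E_k^r))\leq r^4$. As $k$ is not hopeless, Fact 1 yields
\[
D_k^J(z^r(A\cup E_k^r))\geq D_k^J(z^r(E_k^r))-2r^4>-3r^4.
\]
On the other hand, $w\in J$ by (a). So Fact 1, \eqref{eq:acc}, and Fact 3 yield
\[
D_k^J(z^r(A\cup E_k^r))\leq D_k^J(z^r(A))-q_k(E_k^r\setminus A)\leq1+2r^3-q_k(E_k^r\setminus A).
\]
Together these prove (b).

For (c), consider the moment at which $T_r$ is inspected. If $h(J)\geq3$, select two candidates in $J\setminus\{w\}$. Every vote $i$ has $q_{i,k}\geq1/2=v_i(J)/2$ for one of them. If $h(J)\leq2$, select one eligible $k\in J\setminus\{w\}$, which exists because $|J|\geq2$. Then $q_{i,k}$ is the probability that $X_i$ avoids a particular class, so $q_{i,k}\geq v_i(J)$. In both cases, every $i\in T_r$ has $q_{i,k}\geq r^5c_i/64\geq r^4c_i$ for a selected $k$, and thus lies in $E_k^r$. By (b),
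\[
c(T_r\setminus A)\leq2\cdot4r^4\cdot64/r^5=512/r.
\]
Summing over the scales proves (c).
\end{proof}

\subsection{Phase 2}

From now on, $J$ and $r$ denote the final values from Phase 1. Phase 2 inspects further votes, extending $S$ to a set $B$. For a removed outcome $k$, let
\[
\Delta_k(B)=D_k^{J^k}(z^{r_k}(B)),\qquad\text{so that}\qquad\Delta_k(B)\leq D_k^J(z^{r_k}(B)).
\]
We say that $B$ \emph{settles} $J$ if $|J|=1$, or if $D_j^J(N(B))\leq0$ holds for all candidates $j\in J$ (absolute majority) or for all but one of them (relative majority). We call $B$ a \emph{near-certificate} if it settles $J$ and $\Delta_k(B)\leq5r_k^3$ for every removed $k$.

We need the following subroutine, which is described in Appendix~\ref{app:dp}. A \emph{monotone goal} is a condition on the numbers of inspected votes in each class. It must be checkable in polynomial time, remain true when these numbers increase, and hold when all votes are inspected.

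\begin{lemma}\label{lem:dp}
Let $R\geq1$ and $\gamma,\ell\in(0,1]$. Consider at most $n$ independent votes with positive costs and values in at most three classes. Suppose each vote $i$ is outside its most likely class with probability at most $Rc_i$. For any monotone goal, we can compute a strategy for reaching it that minimizes $E[\min\{\textup{cost},\ell\}]$ up to an additive error of $10\gamma$. The running time is $n^{\mathrm{poly}(R/\gamma)}$ times a polynomial in the input size.
\end{lemma}

Phase 2 is allowed to fail. Let $W=1$ if it fails or is skipped, and $W=\min\{c(B),1\}$ otherwise.

\begin{lemma}\label{lem:phase2}
Phase 2 can be implemented so that it either fails or ends with a certificate or near-certificate $B$, and
\[
E[W]\leq E[c(S\cup A)\one_{\mathcal G}]+P[\textup{not }\mathcal G]+1/\rho.
\]
The running time is $(nd)^{\mathrm{poly}(\rho)}$ times a polynomial in the input size.
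\end{lemma}

\begin{proof}
We prove the inequality conditionally on the state after Phase 1. It is trivial if $c(S)\geq1$, so let $\ell=1-c(S)>0$. There are three cases.

\medskip\noindent\emph{Case 1: $|J|=1$.} The functions $D_k^J$ are now affine. We solve the linear program
\[
\min\sum_{i\notin S}c_iy_i
\quad\text{s.t.}\quad
D_k^J\Big(z^{r_k}(S)+\sum_{i\notin S}y_ip_i\Big)\leq3r_k^3\ \text{ for all removed }k,
\qquad 0\leq y_i\leq1,
\]
and fail if it is infeasible. On $\mathcal G$, we have $J=\{w\}$ by Lemma~\ref{lem:phase1}(a). Then Fact 1, \eqref{eq:acc}, and Fact 3 give
\[
D_k^J(z^{r_k}(S\cup A))\leq D_k^J(z^{r_k}(A))\leq1+2r_k^3.
\]
So the indicator vector of $A\setminus S$ is feasible, and the optimum is at most $c(A\setminus S)$.

We round an optimal solution as in~\cite{BF81}. Consider the $d+1$ linear forms $\sum_iy_i$ and $\sum_ip_{i,j}y_i$ for $j\in[d]$. The coefficients of each variable sum to $2$. Let $I\neq\emptyset$ be the set of fractional variables, and call a form active if its coefficients on $I$ sum to more than $2$. Fewer than $|I|$ forms are active, so some nonzero direction supported on $I$ preserves all of them. We move along this direction or its negative, without increasing the cost, until another variable becomes integral, and repeat. A form changes only after it has become inactive, and hence by at most $2$ in total. Each deficit therefore changes by at most $6\leq r_k^3$.

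We inspect the votes that were rounded to $1$. The result is a near-certificate $B$, and $c(B)\leq c(S\cup A)$ on $\mathcal G$.

\medskip\noindent\emph{Case 2: $h(J)\geq3$.} Here $r=\rho^4$, and by~\eqref{eq:inv} every remaining vote costs at least $\rho^{-20}$. Only $(nd)^{O(\rho^{20})}$ states can be reached at cost at most $\ell$. By backward induction over them, we compute and run a strategy for finding a certificate that minimizes $E[\min\{\text{cost},\ell\}]$. It is at least as good as running the strategy that defines $A$, which gives the inequality.

\medskip\noindent\emph{Case 3: $|J|\geq2$ and $h=h(J)\leq2$.} Here $r=\rho_h$. Removing $0$ would have left a single outcome, so every removed $k$ is a candidate. Since $J^k$ contains at least $h+1$ candidates, $r_k\geq\rho_{h+1}=r^2$. Thus
\begin{equation}\label{eq:gap}
4r^4\leq r_k^3.
\end{equation}
This allows us to replace the tally of each removed candidate by a fixed estimate. Let
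\[
o_i=P[X_i\notin J],\qquad O=\{i\notin S:o_i\geq r^4c_i\},\qquad M_k=z_k^{r_k}(S\cup O).
\]
Let $\theta(B)=K$ for absolute majority and $\theta(B)=\max_{j\in J}N_j(B)$ for relative majority. Our goal is to reach a set $B\supseteq S$ satisfying one of the following conditions:
\begin{itemize}
\item[(i)] $B=[n]$, or $N_j(B)\geq K$ for some candidate $j\in J$;
\item[(ii)] $B$ settles $J$, and $M_k+u(B)+1-\theta(B)\leq3r_k^3$ for every removed $k$.
\end{itemize}
This is a monotone goal for the classes defined by $J$. By~\eqref{eq:inv}, Lemma~\ref{lem:dp} applies with $R=r^5\leq\rho^{10}$ and $\gamma=1/(10\rho)$. We run the resulting strategy and obtain a set $B$.

We first show that $S\cup A$ satisfies the goal on $\mathcal G$. Suppose it does not satisfy (i). We have $w\in J$, and so $w=0$ in the case of absolute majority. By Fact 3, $S\cup A$ settles $J$. In both versions there is a candidate $j\in J\setminus\{w\}$. For removed $k$, we have $p_{i,k}\leq o_i\leq q_{i,j}$, and in particular $O\subseteq E_j^r$. By Lemma~\ref{lem:phase1}(b) and~\eqref{eq:gap},
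\[
M_k\leq z_k^{r_k}(S\cup A)+q_j(E_j^r\setminus A)\leq z_k^{r_k}(S\cup A)+r_k^3.
\]
On supersets of $S_{r_k}$, the function $z_k^{r_k}(\cdot)+u(\cdot)-\theta(\cdot)$ is non-increasing. Let $A'=S_{r_k}\cup A\subseteq S\cup A$. Using the accuracy of $A$ and Fact 3, we get
\[
M_k+u(S\cup A)+1-\theta(S\cup A)\leq z_k^{r_k}(A')+u(A')+1-\theta(A')+r_k^3\leq D_k^J(N(A'))+2r_k^3\leq3r_k^3.
\]
So (ii) holds. Comparing with the strategy that inspects $A$ and then continues arbitrarily, Lemma~\ref{lem:dp} gives
\begin{equation}\label{eq:case3}
E[\min\{c(B),1\}]\leq E[c(S\cup A)\one_{\mathcal G}]+P[\text{not }\mathcal G]+1/\rho.
\end{equation}

A set satisfying (i) is a certificate. Now suppose $B$ satisfies (ii) and $c(B)<1$. By the definition of $O$ and~\eqref{eq:gap}, we have $z_k^{r_k}(B)\leq M_k+r^4\leq M_k+r_k^3$, and hence
\begin{equation}\label{eq:mixed}
z_k^{r_k}(B)+u(B)+1-\theta(B)\leq4r_k^3\qquad\text{for every removed }k.
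\end{equation}
If $B$ is accurate, computing $\theta$ from $z^{r_k}(B)$ instead of $N(B)$ changes it by at most $r_k^3$, so~\eqref{eq:mixed} implies $\Delta_k(B)\leq5r_k^3$. To postpone the question of accuracy to Phase 3, we extend the term \emph{near-certificate} to all sets that settle $J$ and satisfy~\eqref{eq:mixed}. We let Phase 2 fail if $c(B)\geq1$. Then $W=\min\{c(B),1\}$, and~\eqref{eq:case3} completes the proof.
\end{proof}

In what follows, we use only this property of near-certificates: They settle $J$, and if they are accurate, they satisfy $\Delta_k(B)\leq5r_k^3$ for every removed $k$.

\subsection{Phase 3}

If Phase 2 ends with a set $B$ such that $\Delta_k(B)\leq5r_k^3$ for all removed $k$, then Phase 3 inspects the set $F$ of the next lemma. Otherwise it does nothing, and we let $F=\emptyset$.

\begin{lemma}\label{lem:repair}
Let $B\supseteq S$ satisfy $\Delta_k(B)\leq5r_k^3$ for all removed $k$. In polynomial time we can compute a set $F$ with $c(F)\leq60/\rho$ and $\Delta_k(B\cup F)\leq-2r_k^3$ for all removed $k$.
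\end{lemma}

\begin{proof}
Start with $F=\emptyset$. For each removed $k$ in turn, add votes from $E_k^{r_k}\setminus(B\cup F)$ to $F$ until $\Delta_k(B\cup F)\leq-2r_k^3$. Since $k$ was hopeless and $\Delta_k$ is non-increasing, this happens at the latest when $E_k^{r_k}\subseteq B\cup F$.

Fix a scale $t$, let $s=7t^3$, and consider the votes added for outcomes $k$ with $r_k=t$. Such a vote costs at most $q_{i,k}/t^4\leq1/t^4$. By Fact 1, outcome $k$ needs no more votes once $q_k(F)\geq s$. So the votes added for any one outcome cost at most $(s+1)/t^4$. For distinct candidates $k,k'$, we have $q_k(F)+q_{k'}(F)\geq|F|$. Hence, after the first $2s$ votes, only one candidate and the outcome $0$ can need more. The total cost for scale $t$ is at most $(2s+2(s+1))/t^4\leq30/t$. We sum over the scales.
\end{proof}

We can now bound the truncated cost of the whole algorithm.

\begin{theorem}\label{thm:trunc}
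For both absolute and relative majority, Algorithm~\ref{alg:trunc} satisfies
\[
E[\min\{\textup{cost},L\}]\leq\OPT_L(b)+\delta L.
\]
Its running time is $(nd)^{\mathrm{poly}(1/\delta)}$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
If $W<1$, then $c(B\cup F)\leq2$. We apply Lemma~\ref{lem:acc} to Phases 1--2 and to Phases 1--3, each cut off at $2$. The probability that $W<1$ and one of $B$ and $B\cup F$ is inaccurate is thus at most $16/\rho$.

Suppose $W<1$ and both sets are accurate. We claim that $B\cup F$ is a certificate. We may assume that $B$ is a near-certificate, so Phase 3 applies Lemma~\ref{lem:repair}. By~\eqref{eq:acc}, every removed $k$ has $D_k^{J^k}(N(B\cup F))\leq0$. If $0$ was removed, this says that a candidate has $K$ votes. Otherwise, all removed candidates are ruled out and $J$ is settled. In both cases Fact 2 proves the claim.

The expected truncated cost is therefore at most $E[W]+(60+16)/\rho$. By Lemma~\ref{lem:phase2}, Lemma~\ref{lem:phase1}(c), and~\eqref{eq:good}, this is at most
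\[
\OPT_1(b)+(8+1024+1+60+16)/\rho\leq\OPT_1(b)+\delta.
\]
The number of scales is polynomial in the input size, so the time bound follows from Lemmas~\ref{lem:phase2} and~\ref{lem:repair}.
\end{proof}

\section{Expected Cost}\label{sec:expected}

We now return to the original objective. Given $\varepsilon\in(0,1]$, let
\[
m=\lceil67/\varepsilon\rceil,\qquad\Gamma=2^m,\qquad\delta=\frac1{m\Gamma^2},\qquad L_t=\Gamma^tc_{\min}.
\]
The algorithm works in stages. Stage $t$ plans for the bound $L_{t+1}$ but spends at most $L_t$; see Algorithm~\ref{alg:ptas}.

\begin{algorithm}[t]
\caption{A $(1+\varepsilon)$-approximation for absolute and relative majority}\label{alg:ptas}
inspect all votes of cost $0$\;
$t\gets1$\;
\While{\textup{the inspected votes are not a certificate}}{
  run Algorithm~\ref{alg:trunc} from the current state with bound $L_{t+1}$ and accuracy $\delta$, cut off at $L_t$\;
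  $t\gets t+1$\;
}
\end{algorithm}

We first show that the beginning of a good strategy for the truncated cost is also good for the expected cost.

\begin{lemma}\label{lem:regret}
Let $L=\Gamma\ell$. Let $\sigma$ be a strategy from $b$ whose truncated cost $Y=\min\{\textup{cost},L\}$ satisfies $E[Y]\leq\OPT_L(b)+\delta L$. Suppose that $\sigma$, cut off at $\ell$, spends $Q$ and reaches state $b'$. Then
\[
E[Q+\OPT(b')]\leq\OPT(b)+\frac5mE[Y]+\delta L.
\]
\end{lemma}

\begin{proof}
Let $\pi$ be an optimal strategy from $b$, and let $Z$ be its cost on the same votes. Fix $\Lambda\in\{\ell,2\ell,\dots,2^{m-1}\ell\}$. Consider running $\sigma$ cut off at $\Lambda$ and then, if necessary, $\pi$. This strategy passes through $b'$, so
\[
E[Q+\OPT(b')]\leq E\big[\min\{Y,\Lambda\}+Z\,\one[Y>\Lambda]\big].
\]
Next consider running $\pi$ cut off at $\Lambda$ and then, if necessary, $\sigma$. By the assumption on $\sigma$,
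\[
E[Y]\leq E\big[\min\{Z,\Lambda\}+Y\,\one[Z>\Lambda]\big]+\delta L.
\]
Adding the two inequalities gives $E[Q+\OPT(b')]-\OPT(b)\leq E[\phi_\Lambda]+\delta L$, where
\[
\phi_\Lambda=\min\{Y,\Lambda\}+\min\{Z,\Lambda\}-Z\,\one[Y\leq\Lambda]-Y\,\one[Z\leq\Lambda].
\]
We bound the sum of $\phi_\Lambda$ over the $m$ values of $\Lambda$. If $\Lambda<Y$, then $\phi_\Lambda\leq2\Lambda$, and these terms sum to at most $4Y$. If $Y,Z\leq\Lambda$, then $\phi_\Lambda=0$. If $Y\leq\Lambda<Z$, then $\phi_\Lambda=Y+\Lambda-Z\leq Y$. This is positive only if $\Lambda<Z<2\Lambda$, which holds for at most one $\Lambda$. So the sum is at most $5Y$, and averaging over $\Lambda$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:ptas}
For every $\varepsilon\in(0,1]$, Algorithm~\ref{alg:ptas} is a deterministic $(1+\varepsilon)$-approximation algorithm for both absolute and relative majority. Its running time is $(nd)^{2^{O(1/\varepsilon)}}$ times a polynomial in the input size.
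\end{theorem}

\begin{proof}
A stage with $L_t\geq c([n])$ is never cut off. So there are polynomially many stages, and the time bound follows from Theorem~\ref{thm:trunc}.

Let $I_t$ be the event that stage $t$ is started. On $I_t$, let $Y_t$ be the cost that the strategy of stage $t$ would incur if run to its end, truncated at $L_{t+1}$. Otherwise let $Y_t=0$. Define
\[
\Psi=\sum_{t\geq1}E[Y_t]\qquad\text{and}\qquad\Phi=\sum_{t\geq1}L_{t-1}P[I_t].
\]
We apply Lemma~\ref{lem:regret} to every stage and add the results. The optimal values telescope, the free inspections do not increase the expected optimal value, and $\delta L_{t+1}=L_{t-1}/m$. Hence the expected cost of the algorithm is at most
\begin{equation}\label{eq:total}
\OPT+(5\Psi+\Phi)/m.
\end{equation}

It remains to bound $\Psi$ and $\Phi$. Let $Z$ be the cost of an optimal strategy for the whole instance. On $I_1$ we have $Z\geq L_0$, and on $I_t$ with $t\geq2$ we have $Y_{t-1}>L_{t-1}$. Thus $\Phi\leq\OPT+\Psi$. The optimal strategy can be run from any state at cost at most $Z$, so Theorem~\ref{thm:trunc} gives
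\[
E[Y_t]\leq E[\one_{I_t}\min\{Z,L_{t+1}\}]+L_{t-1}P[I_t]/m.
\]
Consider the sum of $\one_{I_t}\min\{Z,L_{t+1}\}$ over $t$. The terms with $L_{t+1}\leq Z$ contribute at most $2Z$. At most three terms have $L_{t-2}\leq Z<L_{t+1}$, and each contributes at most $Z$. Every other term is at most $\one_{I_t}L_{t-1}/\Gamma$. Therefore
\[
\Psi\leq5\,\OPT+(1/\Gamma+1/m)\Phi\leq5\,\OPT+\Phi/2.
\]
It follows that $\Psi\leq11\,\OPT$ and $\Phi\leq12\,\OPT$. So~\eqref{eq:total} is at most $(1+67/m)\OPT\leq(1+\varepsilon)\OPT$.
\end{proof}

Algorithm~\ref{alg:ptas} makes heavy use of adaptivity. If a constant factor is enough, no adaptivity is needed. We prove the following theorem in Appendix~\ref{app:nonadaptive}.

\begin{theorem}\label{thm:nonadaptive}
For both absolute and relative majority, a non-adaptive strategy with expected cost $O(\OPT)$ can be computed in polynomial time. In particular, the adaptivity gap is bounded by a constant independent of $n$ and $d$.
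\end{theorem}

\section{Conclusion}\label{sec:conclusion}

We have shown that the winner of an election can be determined at nearly optimal expected cost in polynomial time, and at a constant multiple of that cost without adaptivity. Whether the exact problem is NP-hard, as asked in~\cite{HLS24}, is not settled by our results. The dependence of our running time on $\varepsilon$ makes the scheme impractical, and it would be interesting to remove $\varepsilon$ from the exponent.

We have not tried to optimize the constant in Theorem~\ref{thm:nonadaptive}. The adaptivity gap of $k$-of-$n$ functions is exactly $2$~\cite{NRS25}, and we do not know whether additional candidates make it larger. Finally, Section~\ref{sec:expected} applies to the evaluation of any function of independent variables, so it may lead to further approximation schemes.

\appendix

\section{Nearly Deterministic Votes}\label{app:dp}

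This appendix proves Lemma~\ref{lem:dp}. We describe the algorithm first and then compare it with an optimal strategy.

\subsection{List Strategies}

Let $H=3(R/\gamma+1)^2$ and $\eta=\gamma/(HR^2)$. A vote is \emph{small} if $c_i\leq\eta$ and \emph{large} otherwise. The \emph{mode} of a vote is its most likely class, with ties broken arbitrarily. For a small vote $i$ and each class $a$ other than its mode, round $P[X_i\in a]/c_i$ down to a multiple $\lambda_a$ of $\gamma$. These rates sum to at most $R$. The \emph{type} of the vote consists of its mode and its rates, so there are at most $H$ types.

We sort the votes of each type by increasing cost. A \emph{list strategy} inspects the votes of each type in this order. It may interleave the lists and the large votes adaptively. As long as it has spent at most $\ell$, its situation is described by its position in each list, the set of at most $1/\eta$ large votes it has inspected, and the class counts. These data also determine the cost so far. Backward induction over the $n^{O(H+1/\eta)}$ situations finds a list strategy minimizing $E[\min\{\text{cost},\ell\}]$. This is the strategy we output. No randomized list strategy is better.

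\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
We first perturb the distributions of the small votes. For each type, take an independent Poisson process on $(0,\infty)$ in which points labeled $a$ occur at rate $\lambda_a$. The perturbed value of a small vote $i$ is distributed as the label of the first point in an interval of length $c_i$, or as the mode if the interval has no point. If $\lambda\leq R$ is the total rate, the perturbed probability of a non-mode class $a$ lies between $\lambda_ac_i(1-\lambda c_i/2)$ and $\lambda_ac_i$. The total variation distance to the true distribution is therefore at most
\[
2\gamma c_i+R^2c_i^2/2\leq3\gamma c_i.
\]
The truncated cost of a strategy is at most $1$ and depends only on its run cut off at $\ell\leq1$. By coupling the inspections one at a time, we see that the perturbation changes the expected truncated cost of any strategy by at most $3\gamma$. It thus suffices to show that, in the perturbed instance, any strategy $\pi$ can be simulated by a randomized list strategy with additive loss $4\gamma$.

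For each type, assign to the votes consecutive intervals of lengths $c_i$, in list order and starting at $0$. Generate their values from the Poisson process on these intervals. We may let the list strategy see the entire process on the interval of each vote it inspects. Indeed, it could sample this information itself, conditionally on the observed value.

We simulate $\pi$ cut off at $\ell$. If $\pi$ requests a large vote, we inspect that vote. Suppose it requests a small vote $i$, having spent $x$ on that type so far. We advance in the list of the type, if necessary, until the inspected prefix costs at least $x+c_i$. This is possible since the votes requested by $\pi$ belong to the list. We then report to $\pi$ the value given by the interval $(x,x+c_i]$. The processes have independent increments, so the simulated run of $\pi$ has the correct distribution. When it ends, we continue along the lists and through the large votes until the goal is reached.

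Consider the end of the simulated run, and let $x$ be the amount that $\pi$ has spent on some type. Our prefix of this type has cost in $[x,x+\eta]$. It contains at least as many votes as $\pi$ requested, since the list is sorted by cost and costs are positive. Over all types, we have spent at most $H\eta\leq\gamma$ more than $\pi$.

Call a type bad if its process has two points in $(0,2]$ at distance at most $\eta$, or a point in $(x,x+\eta]$. The first event has probability at most $2R^2\eta$, by counting pairs. The second has probability at most $R\eta$, since the run of $\pi$ depends on the process only up to $x$. So some type is bad with probability at most $3HR^2\eta=3\gamma$.

If no type is bad, then in both runs the non-mode values of a type correspond one-to-one to the points in $(0,x]$. We have then seen the same non-mode values as $\pi$, and the mode at least as often. Our class counts are thus at least those of $\pi$, and we have reached the goal if $\pi$ has. If $\pi$ has not, its truncated cost is $\ell$, the largest possible value. The loss is at most $\gamma+3\gamma$, as required.
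\end{proof}

\section{A Non-Adaptive Constant-Factor Approximation Algorithm}\label{app:nonadaptive}

We construct an order that begins with the votes of cost $0$ and continues in stages $t=0,1,\dots$ until all votes are scheduled. Let $C=2^{17}$. Stage $t$ has the parameter $\beta=\beta_t=2^tc_{\min}$. Given weights $q_i$, a \emph{batch} is formed as follows. Sort the unscheduled votes of cost at most $\beta$ by decreasing $q_i/c_i$, and schedule the shortest prefix of cost at least $C\beta$. If there is no such prefix, schedule all these votes and call the batch \emph{short}. A batch costs at most $(C+1)\beta$.

Call a candidate $j$ \emph{heavy} if $\sum_{i\in[n]}p_{i,j}>n/12$, and \emph{light} otherwise. At most $11$ candidates are heavy. A stage consists of the following at most $14$ batches:
\begin{enumerate}
\item A batch $F$ with weights $1$. Let $k$ be a candidate maximizing $\sum_{i\in F}c_ip_{i,k}$.
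\item A batch with weights $1-p_{i,k}$.
\item For absolute majority only, a batch with weights $p_{i,j}$ for $j=k$ and for each heavy $j$.
\end{enumerate}
All votes are scheduled once $\beta_t\geq c([n])$, so the construction takes polynomial time.

Let $Z$ be the cost of an optimal adaptive strategy. When considering stage $t$, let $A$ be the set that this strategy inspects when cut off at $\beta$. The first lemma is a variant, for indicator variables, of the knapsack guarantee of Ghuge et al.~\cite{GGN22}.

\begin{lemma}\label{lem:batch}
Let $Y_i$ indicate that $X_i$ lies in a fixed set of candidates, and write $Y(T)=\sum_{i\in T}Y_i$. Let $G$ be a batch with weights $q_i=E[Y_i]$, and let $V$ be the set of votes scheduled up to and including $G$. Conditionally on any values of the votes scheduled before the current stage,
\[
P\big[Y(G\setminus A)<2Y(A\setminus V)\big]\leq1/64.
\]
\end{lemma}

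\begin{proof}
If $G$ is short, then $A\subseteq V$. Otherwise, let $\lambda$ be the smallest ratio $q_i/c_i$ in $G$, and let $\kappa=1/128$. Whether $i\in A$ is independent of $Y_i$, so $E[Y(A\setminus V)]\leq\lambda\beta$. If $\lambda\beta\leq\kappa$, then $Y(A\setminus V)=0$ with probability at least $1-\kappa$, and we are done.

So let $\lambda\beta>\kappa$. By Markov's inequality, $Y(A\setminus V)\leq\lambda\beta/\kappa$ except with probability $\kappa$. Given the run that produces $A$, the votes in $G\setminus A$ are independent, and $Y(G\setminus A)$ has mean $\mu\geq(C-1)\lambda\beta\geq4\lambda\beta/\kappa^2$. By Chebyshev's inequality, $Y(G\setminus A)\geq\mu/2\geq2\lambda\beta/\kappa$ except with probability $4/\mu\leq\kappa$.
\end{proof}

Let $U_t$ be the probability that the votes scheduled up to the end of stage $t$ are not a certificate. Let $U_{-1}$ be the corresponding probability for the votes of cost $0$.

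\begin{lemma}\label{lem:stage}
For all $t\geq0$, we have $U_t\leq U_{t-1}/4+3P[Z>\beta_t]$.
\end{lemma}

\begin{proof}
If $F$ is short, then all of $A$ is scheduled and $U_t\leq P[Z>\beta]$. Assume otherwise. Let $S$ be the set of votes scheduled up to and including $F$. Let $c^*$ be the largest cost in $F$, and let $\tau=\lfloor\beta/c^*\rfloor$. Votes outside $S$ cost at least $c^*$, so $|A\setminus S|\leq\tau$. Also $n\geq|F|\geq C\tau$.

Call a candidate $j$ \emph{opposed} if the votes in $F$ that are not for $j$ cost at least $5\beta$ in total. In that case, $F\setminus A$ contains at least $4\tau$ votes that are not for $j$. Let $W_j$ be the total cost of the votes in $F$ for $j$. We have $E[W_j]\leq c(F)/2$ for $j\neq k$, and
\[
\sum_j\mathrm{Var}(W_j)\leq\sum_{i\in F}c_i^2\leq\beta c(F).
\]
Except with probability $16/C$, all $W_j$ are therefore within $c(F)/4$ of their means, and then every $j\neq k$ is opposed. This event is independent of the votes scheduled before $F$.

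Call the stage \emph{typical} if every $j\neq k$ is opposed and $Y(G\setminus A)\geq2Y(A\setminus V)$ holds for each of its batches $G$ after $F$. Conditionally on the earlier votes, the stage is not typical with probability at most $16/C+13/64\leq1/4$. This accounts for the term $U_{t-1}/4$.

Suppose the stage is typical and $Z\leq\beta$, so that $A$ is a certificate. We claim that each candidate $j$ ruled out by $A$ is ruled out by the end of the stage. For $j\neq k$, by Fact 1, passing from $A$ to $A\cup S$ decreases the deficit by at least $4\tau$, and passing on to $S$ increases it by at most $2\tau$. For $j=k$, we argue in the same way with the second batch: The deficit decreases by at least $Y(G\setminus A)$ and then increases by at most $2Y(A\setminus V)$.

Since $c(F)>\beta$, we have $A\neq[n]$. So for relative majority we have a certificate by Fact 2. The same holds for absolute majority if $f(X)=0$. It also holds if $f(X)=j$ and $j$ has a batch in step 3, because then $N_j(V)\geq N_j(A)\geq K$. The only remaining way to lack a certificate is that, under absolute majority, some light and opposed candidate $j$ has
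\begin{equation}\label{eq:surprise}
K-\tau\leq N_j(S)\leq K-1.
\end{equation}
We show that this has probability at most $2P[Z>\beta]$, which proves the lemma.

Fix a light $j$, and let $g(a)=P[j\text{ is opposed and }N_j(S)=a]$. We claim that $g(a)\leq g(a-1)$ for $a\geq n/3$. For $T\subseteq S$, let $P(T)$ be the probability that $T$ is exactly the set of votes for $j$ in $S$. Consider a set $T$ of size $a$ for which $j$ is opposed. At most $n/6$ votes have $p_{i,j}>1/2$, so at least $n/6$ votes $i\in T$ have $p_{i,j}\leq1/2$. For each of them, $P(T)\leq2p_{i,j}P(T\setminus\{i\})$, and $j$ is also opposed for $T\setminus\{i\}$. Summing over these pairs $(T,i)$ gives
\[
\frac n6\,g(a)\leq2\sum_ip_{i,j}\cdot g(a-1)\leq\frac n6\,g(a-1),
\]
as claimed.

Let $\mathcal H_j$ be the event that $j$ is opposed and $K-2\tau\leq N_j(S)\leq K-\tau-1$. Since $K-2\tau>n/3$, the claim shows that $j$ is opposed and satisfies~\eqref{eq:surprise} with probability at most $P[\mathcal H_j]$. On $\mathcal H_j$, we have $N_j(A)\leq N_j(S)+\tau<K$. Moreover, the number of votes in $A$ that are not for $j$ is at most
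\[
(|S|-N_j(S))-4\tau+\tau\leq n-K-\tau,
\]
so $A$ does not rule out $j$. By Fact 2, $A$ is not a certificate, i.e., $Z>\beta$. Finally, at most two of the events $\mathcal H_j$ occur together, as each requires more than $n/3$ votes. Hence $\sum_jP[\mathcal H_j]\leq2P[Z>\beta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
The expected cost of the order is at most $14(C+1)\Xi$, where $\Xi=\sum_{t\geq0}\beta_tU_{t-1}$ is a finite sum. We have $\beta_0U_{-1}\leq\OPT$ and $\sum_t\beta_tP[Z>\beta_t]\leq2\,\OPT$. By Lemma~\ref{lem:stage},
\[
\Xi\leq\OPT+\sum_{t\geq0}2\beta_tU_t\leq\OPT+\Xi/2+12\,\OPT.
\]
Thus $\Xi\leq26\,\OPT$, and the theorem follows.
\end{proof}

\end{document}
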